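# A short proof of the Kutluhan–Taubes theorem on symplectic S¹×M³

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kutluhan and Taubes computed certain monopole Floer groups of a closed 3-manifold $M$ for which $S^1\times M$ is symplectic. We give a short proof of their theorem. An inequality obtained by integration by parts shows that a continuation map from the Floer complex to itself strictly lowers the action, apart from at most one diagonal entry. This map is invertible on homology, so the homology has dimension at most one over every field.

## 1. Introduction

Let $M$ be a closed, connected, orientable 3-manifold, let $S^1=\mathbb R/\mathbb Z$, and let
$$\omega=dt\wedge\nu_t+\mu_t$$
be a symplectic form on $X=S^1\times M$. A dot denotes $\partial/\partial t$, and $d$ is the exterior derivative of $M$. Then
$$d\mu_t=0,\qquad \dot\mu_t=d\nu_t,\qquad \nu_t\wedge\mu_t>0,$$
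where the last condition defines the orientation of $M$. The class $[\mu]\in H^2(M;\mathbb R)$ is independent of $t$, and is nonzero because $[\omega]^2>0$.

Fix a metric on $M$. Let $K^{-1}$ be the plane field $\ker(*\mu_t)$, oriented by $\mu_t$. Clifford multiplication by $*\mu_t$ splits any spinor bundle as $E\oplus EK^{-1}$, with $E$ the $+i|\mu_t|$ eigenbundle. Let $\mathfrak s_e$ be the spin$^c$ structure with $c_1(E)=e\in H^2(M;\mathbb Z)$. Thus $c_1(\mathfrak s_e)=2e-c_1(K)$. We write $e\cdot[\omega]$ for the cup product pairing of $[\omega]$ with the pull-back of $e$.

**Theorem (Kutluhan–Taubes [KT]).** *Suppose that $2e-c_1(K)=\lambda[\mu]$ in $H^2(M;\mathbb R)$ with $\lambda<0$. Then $\overline{HM}(M,\mathfrak s_e)=0$ and $\widehat{HM}(M,\mathfrak s_e)\cong\check{HM}(M,\mathfrak s_e)$. Moreover:*

1. *If $e=0$, then $\check{HM}(M,\mathfrak s_e)\cong\mathbb Z$.*
2. *If $e\ne0$ and $e\cdot[\omega]\le0$, then $\check{HM}(M,\mathfrak s_e)=0$.*

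### Previous proofs

The proof in [KT] studies a loop of Chern–Simons–Dirac functionals perturbed by $r\mu_t$, with $r$ large. It establishes pointwise estimates and constructs a distinguished solution by a contraction argument. From Taubes's work on the Weinstein conjecture [T3, T4] it takes a min-max theory for families, and the theorem that solutions concentrate along closed orbits. It then patches the curvatures of min-max solutions into a closed 2-form on $X$ and estimates the pairing with $\omega$.

A second route goes through the theorem of Friedl and Vidussi that $M$ fibres over the circle [FV1, FV2]. One can then use computations for mapping tori, such as those of Lee and Taubes [LT]. The fibring theorem rests on geometrization and on deep residual properties of 3-manifold groups. I know of no other proof.

### What is new

The theorem is unchanged and the proof is new. Its main step is Proposition 3, an $L^2$ inequality that holds for every configuration, whether or not it solves an equation. It can therefore be applied along the trajectories of an ordinary continuation map, with one fixed value of $r$. We need no maximum principle, vortex analysis, closed orbits, min-max theory or 3-manifold topology.

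We quote the general construction and invariance of monopole Floer homology, and Taubes's 1994 theorem that the canonical Seiberg–Witten invariant is $\pm1$. Both are also used in [KT]. No lemma of [KT] is used.

The idea of differentiating a loop of functionals in $t$ comes from [KT]. The perturbation that makes the canonical solution exact, and Step 2 of Proposition 3, are three-dimensional versions of arguments of Witten [W] and Taubes [T1, T2]. Action-decreasing continuation maps are familiar from the study of positive loops in contact topology; see for example [CCD].

## 2. Conventions and quoted results

Throughout, $\langle\ ,\ \rangle$ is the real pointwise inner product and $\|\ \|$ is the $L^2$ norm on $M$. Integrals are over $M$ unless indicated otherwise.

### Spinors

As in [KM], Clifford multiplication is given in suitable frames by
$$\rho(\xi)=\begin{pmatrix}i\xi_1&-\xi_2+i\xi_3\\ \xi_2+i\xi_3&-i\xi_1\end{pmatrix},$$
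so that $\rho(\xi)\rho(\xi')=-\sum_j\xi_j\xi'_j-\rho(*(\xi\wedge\xi'))$. Define a real 1-form $\sigma(\Phi)$ by $\langle\sigma(\Phi),\xi\rangle=-\frac12\langle i\rho(\xi)\Phi,\Phi\rangle$ for real $\xi$. Explicitly,
$$\sigma(z_1,z_2)=\Big(\tfrac12(|z_1|^2-|z_2|^2),\ -\operatorname{Im}\bar z_1z_2,\ \operatorname{Re}\bar z_1z_2\Big).\tag{1}$$

A nonzero spinor $\psi$ satisfies $|\psi|^2=2|\sigma(\psi)|$ and spans the $+i|\sigma(\psi)|$ eigenspace of $\rho(\sigma(\psi))$. The map $v\mapsto i\rho(v)\psi$ is $|\psi|$ times an isometry from real covectors onto the real orthogonal complement of $i\psi$. In particular,
$$d\sigma_\psi\big(i\rho(v)\psi\big)=-|\psi|^2v.\tag{2}$$

Suppose that $D\psi=0$, and let $\xi$ be a 1-form with values in a line bundle with unitary connection $a$. The Leibniz rule gives
$$D(\rho(\xi)\psi)=(d_a^*\xi)\psi-\rho(*d_a\xi)\psi-2\textstyle\sum_j\xi_j\nabla_j\psi.\tag{3}$$

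### The functional

A configuration is a pair $x=(B,\Phi)$ of a spin$^c$ connection and a spinor. The tangent vector $(b,\varphi)$, with $b$ a real 1-form, means the variation $(-ib,\varphi)$. A map $g:M\to U(1)$ acts by $gx=(B-g^{-1}dg,\,g\Phi)$ and has a class $[g]\in H^1(M;\mathbb Z)$.

Let $f_B$ be $i/2$ times the curvature induced by $B$ on the determinant line. It represents $\pi c_1(\mathfrak s)$. For a unitary connection $a$ on a line bundle put $f_a=iF_a$. Then $f_{B\otimes a}=f_B+f_a$ and $f_{B-ib}=f_B+db$.

For a closed real 2-form $\eta$, the perturbed Chern–Simons–Dirac functional $\mathcal L^\eta$ is defined up to a constant by its gradient:
$$\nabla\mathcal L^\eta=\big(*(f_B-\eta)+\sigma(\Phi),\ D_B\Phi\big).$$
It satisfies
$$\mathcal L^\eta(gx)-\mathcal L^\eta(x)=2\pi[g]\cdot\big(\pi c_1(\mathfrak s)-[\eta]\big).\tag{4}$$

### Quoted results

**(A) The Floer complex** [KM, §§11–12, 22, 29–31; in particular Theorems 11.6.1 and 31.1.2]. Suppose that $c_1(\mathfrak s)$ is not torsion. Then $\overline{HM}=0$ and $\widehat{HM}\cong\check{HM}$. Call the latter group $HM(M,\mathfrak s)$.

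There is a Banach space $\mathcal P$ of perturbations $\mathfrak q=\nabla h$, with $h$ gauge invariant, such that
$$\|\mathfrak q(B,\Phi)\|\le C\|\mathfrak q\|_{\mathcal P}(1+\|\Phi\|).\tag{5}$$
Suppose that $\eta$ is *positively monotone*, meaning that $\pi c_1(\mathfrak s)-[\eta]$ is a positive multiple of $c_1(\mathfrak s)$. For generic small $\mathfrak q$, the functional $\mathcal L^\eta+h$ has finitely many critical gauge orbits, all irreducible and nondegenerate. They form a basis of a free abelian complex $CM$ with homology $HM(M,\mathfrak s)$.

As $\mathfrak q\to0$, these orbits accumulate only at critical orbits of $\mathcal L^\eta$. By the implicit function theorem, exactly one approaches each nondegenerate critical orbit.

**(B) Continuation** [KM, §§14, 23–26, 30–31]. In the same setting, let $\zeta_s$ be a smooth family of real 1-forms that vanishes for $s\notin[0,\ell]$. With a prime denoting $d/ds$, consider
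$$\gamma'=-\nabla\mathcal L^\eta(\gamma)+(\zeta_s,0)-\mathfrak p_s(\gamma).\tag{6}$$
Here $\mathfrak p_s\in\mathcal P$ equals $\mathfrak q$ outside $I=[-1,\ell+1]$. It is chosen for transversality, and can be taken uniformly small when $\mathfrak q$ is small.

Equation (6) is the Seiberg–Witten equation of the product cobordism, in temporal gauge, with an additional compactly supported self-dual 2-form. Counting its index-zero solutions gives a chain homotopy equivalence $\Gamma:CM\to CM$. (The additional form changes the usual energy bound only by a constant, and scaling it to zero gives a chain homotopy.)

The index of a solution with limits $x_\pm$ is the spectral flow $\operatorname{gr}(x_-,x_+)$. This is additive, and $\operatorname{gr}(x,gx)=\pm[g]\cdot c_1(\mathfrak s)$.

**(C) Taubes's theorem** ([T1]; see also [LL] for $b^+=1$). The canonical spin$^c$ structure $\mathfrak s_\omega$ of a closed symplectic 4-manifold has Seiberg–Witten invariant $\pm1$. When $b^+=1$, this holds in the following chamber. Write the curvature term of the perturbed equations as $(f_A-\eta)^+$, with $\eta$ closed. The condition is
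$$\big([\eta]-\pi c_1(\mathfrak s_\omega)\big)\cdot[\Omega]>0,$$
where $\Omega$ is a self-dual harmonic form with $[\Omega]\cdot[\omega]>0$.

Since $\lambda[\mu]\ne0$, the first two assertions of the theorem follow from (A). From now on, $e$ satisfies the hypothesis of the theorem and $e\cdot[\omega]\le0$. This includes the case $e=0$.

## 3. A path of functionals

Let $S_0$ be the spinor bundle of $\mathfrak s_0$. Fix a Hermitian line bundle $E$ with $c_1(E)=e$ and a unitary connection $a_0$, both trivial if $e=0$. The spinor bundle of $\mathfrak s_e$ is $S_0\otimes E$. For $r\ge r_0$ put
$$\theta_t=*(\mu_t+r^{-1}f_{a_0}).$$
We take $r_0$ so large that $\langle\nu_t,\theta_t\rangle$ has a uniform positive lower bound. The term $r^{-1}f_{a_0}$ will make our functionals monotone.

By the definition of $\mathfrak s_0$, there is a section $\psi_0$ of $S_0$ with $\sigma(\psi_0)=\theta_0$. Choose it to depend smoothly on $1/r\in[0,1/r_0]$. Define $\psi_t$ by the pointwise linear ODE
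$$\dot\psi_t=H_t\psi_t,\qquad H_t=i\rho(v_t),\qquad v_t=-\frac{*d\nu_t}{2|\theta_t|}.$$
By (2) and $\dot\mu=d\nu$, both $\sigma(\psi_t)$ and $\theta_t$ solve the ODE $\dot z=-2|z|v_t$. Hence
$$\sigma(\psi_t)=\theta_t,\qquad |\psi_t|^2v_t=-*d\nu_t.\tag{7}$$

For any spin$^c$ connection $B$ on $S_0$ we have $\langle iD_B\psi_t,\psi_t\rangle=d^*\theta_t=0$. Thus $D_B\psi_t=i\rho(b)\psi_t$ for a unique real 1-form $b$. It follows that $B_t=B-ib$ is the unique spin$^c$ connection with
$$D_{B_t}\psi_t=0.$$
Since $\theta_t$ and $H_t$ are periodic, there is a map $u:M\to U(1)$ with
$$(B_{t+1},\psi_{t+1})=u\,(B_t,\psi_t).$$

All these data depend smoothly on $(t,1/r)$ in the compact set $[0,1]\times[0,1/r_0]$. Consequently the positive constants $C$ and $\kappa$ below are independent of $t$, $r$ and the configuration, unless stated otherwise. They may change from line to line.

Given $t$, write a connection on $S_0\otimes E$ as $B=B_t\otimes a$, with $a=a_0-ib$. Define
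$$\mathcal L_t(B,\Phi)=\frac12\int b\wedge db-r\int b\wedge\mu_t+\frac12\int\langle D_B\Phi,\Phi\rangle.$$
Its gradient is
$$\nabla\mathcal L_t=\big(*f_a-r\theta_t+\sigma(\Phi),\ D_B\Phi\big).\tag{8}$$
Thus $\mathcal L_t=\mathcal L^{\eta_t}$ with $\eta_t=f_{B_t}+f_{a_0}+r\mu_t$. This perturbation is positively monotone, because
$$\pi c_1(\mathfrak s_e)-[\eta_t]=-r[\mu]=\frac r{|\lambda|}\,c_1(\mathfrak s_e).\tag{9}$$
We have $\eta_1=\eta_0$ and $\mathcal L_1(ux)=\mathcal L_0(x)$. So (4) gives
$$\mathcal L_1=\mathcal L_0+2\pi r\,[u]\cdot[\mu].\tag{10}$$

If $e=0$, then (8) shows that $c_t=(B_t,\sqrt r\,\psi_t)$ is a critical point of $\mathcal L_t$.

**Lemma 1.** *If $e=0$ and $r$ is large, then $c_t$ is nondegenerate for all $t\in[0,1]$.*

*Proof.* After an infinitesimal gauge transformation, the spinor part of a tangent vector is pointwise orthogonal to $i\psi$. The vector is then $(b,\sqrt r\,i\rho(z)\psi)$ for a real 1-form $z$. If it lies in the kernel of the Hessian, then (2) and (8) give
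$$*db=r|\psi|^2z,\qquad D(i\rho(z)\psi)=i\rho(b)\psi.$$
Apply (3) to the second equation and project orthogonally to $i\psi$. This gives $|b+*dz|\le C|z|$. Therefore
$$r\int|\psi|^2|z|^2=\int\langle b,*dz\rangle\le-\|b\|^2+C\|b\|\|z\|\le C\|z\|^2.$$
For large $r$ this forces $z=0$, and then $b=0$. ∎

We also record the standard Palais–Smale property.

**Lemma 2.** *Fix $r$. Then $\|\Phi\|\le C_r(1+\|\nabla\mathcal L_t(B,\Phi)\|)$ for $t\in[0,1]$. If $t_k\to t$ and $\|\nabla\mathcal L_{t_k}(x_k)\|\to0$, then after gauge transformations a subsequence of $x_k$ converges in $L^2_1$ to a critical point of $\mathcal L_t$.*

*Proof.* The Weitzenböck formula says that
$$\|{*f_B}+\sigma(\Phi)\|^2+\|D_B\Phi\|^2=\|f_B\|^2+\|\nabla_B\Phi\|^2+\frac14\int\big(|\Phi|^4+\mathrm{scal}\,|\Phi|^2\big).$$
Hence $\|f_B\|+\|\nabla_B\Phi\|+\|\Phi\|_{L^4}^2\le C_r(1+\|\nabla\mathcal L_t\|)$, which gives the first assertion.

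Put the connections of the $x_k$ in Coulomb gauge, with bounded harmonic part. They are then bounded in $L^2_1$, and so are the spinors. A subsequence converges in $L^4$, so the quadratic terms of (8) converge in $L^2$. Ellipticity gives convergence in $L^2_1$ and smoothness of the limit. ∎

## 4. The key inequality

Given $t$ and a configuration $(B_t\otimes a,\Phi)$, write
$$\Phi=\sqrt r\,\phi,\qquad \phi=\alpha\psi_t+\beta.$$
Here $\alpha$ is a section of $E$, and $\beta$ is pointwise orthogonal to $\psi_t\otimes E$. Put
$$Q_t=\|d_a\alpha\|^2+r\big\|1-|\alpha|^2\big\|^2+r\|\beta\|^2.$$
If $Q_t(x)=0$, then $\beta=0$ and $\alpha$ is a parallel unit section. In that case $e=0$ in integral cohomology, and $x$ is gauge equivalent to $c_t$.

Define a gauge-equivariant vector field on the configuration space by
$$V_t(B,\Phi)=(i\dot B_t,\ H_t\Phi).$$
Moving along $V_t$ as $t$ varies keeps $a$ fixed, and changes $\Phi$ by the ODE that defines $\psi_t$. The rate of change of $\mathcal L_t$ under this motion is
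$$P_t=\dot{\mathcal L}_t+d\mathcal L_t(V_t).$$

**Proposition 3.** *There are $C_0\ge1$ and $\kappa_0>0$ such that, for all large $r$, all $t\in[0,1]$ and all configurations,*
$$P_t\le C_0\|\nabla\mathcal L_t\|^2-\kappa_0\,r\,Q_t+r\int\nu_t\wedge f_{a_0}.$$

*Proof.* We omit $t$ from the notation. Set
$$\xi=d_a\alpha,\qquad w=1-|\alpha|^2,\qquad y=|\beta|^2/|\psi|^2.$$
Since $D\psi=0$, we have $D(\alpha\psi)=\rho(\xi)\psi$. By (1),
$$\sigma(\phi)=(|\alpha|^2-y)\theta+p.$$
The cross term $p$ is defined by $\langle p,z\rangle=-\langle i\rho(z)\alpha\psi,\beta\rangle$ for real $z$. It satisfies $p\perp\theta$ and $|p|=|\alpha||\psi||\beta|$.

Let $G$ be the first component of (8), and let $N=r^{-1}\|\nabla\mathcal L\|^2$. Then
$$*f_a=G+r(w+y)\theta-rp,\qquad N=r^{-1}\|G\|^2+\|D\phi\|^2.\tag{11}$$

**Step 1: a formula for $P$.** Let $\dot D=\rho(\dot B_t)$, and let $T$ be the symmetric operator $\dot D+DH+HD$. Differentiate $\mathcal L_t$ with $b$ fixed and $\dot\Phi=H\Phi$. Since $\int b\wedge d\nu=\int\nu\wedge db$, we get
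$$P/r=-\int\nu\wedge(f_a-f_{a_0})+\frac12\int\langle T\phi,\phi\rangle.$$

Differentiating $D\psi=0$ gives $\dot D\psi+DH\psi=0$. Therefore
$$T(\alpha\psi)=\big(\rho(\xi)H+H\rho(\xi)\big)\psi=-2i\Big(\sum_kv_k\xi_k\Big)\psi.$$
This is orthogonal to $\beta$, so $\int\langle T\phi,\phi\rangle$ has no cross terms.

Put $j=\operatorname{Im}(\bar\alpha\xi)$ and $J=\operatorname{Im}(\bar\xi\wedge\xi)$. As $d_a\xi=-if_a\alpha$, we have $dj=J-|\alpha|^2f_a$. By (7),
$$\frac12\int\langle T(\alpha\psi),\alpha\psi\rangle=\int|\psi|^2\langle j,v\rangle=-\int j\wedge d\nu=-\int\nu\wedge(J-|\alpha|^2f_a).$$
Thus
$$P/r=\int\nu\wedge f_{a_0}-\int\nu\wedge(wf_a+J)+\frac12\int\langle T\beta,\beta\rangle.\tag{12}$$
The last integral equals $\int\langle\dot D\beta,\beta\rangle+2\int\langle D\beta,H\beta\rangle$, and $D\beta=D\phi-\rho(\xi)\psi$. Hence
$$\Big|\int\langle T\beta,\beta\rangle\Big|\le CN+C\|\beta\|\big(\|\beta\|+\|\xi\|\big).\tag{13}$$

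**Step 2: an integration by parts.** By (3),
$$D(\rho(\xi)\psi)=(d_a^*\xi)\psi+i\rho(*f_a)\alpha\psi-2\textstyle\sum_k\xi_k\nabla_k\psi.$$
Pair this with $\beta$. The first term contributes zero. By (11), the second contributes $-\langle p,*f_a\rangle=r|p|^2-\langle p,G\rangle$. The third is bounded by $C|\xi||\beta|$.

Now integrate, move $D$ onto $\beta$, and use $D\beta=D\phi-\rho(\xi)\psi$. This gives
$$\|\rho(\xi)\psi\|^2+r\|p\|^2\le\|\rho(\xi)\psi\|\,\|D\phi\|+\|p\|\|G\|+C\|\xi\|\|\beta\|.$$
Consequently
$$\|\rho(\xi)\psi\|^2+r\|p\|^2\le N+C\|\xi\|\|\beta\|.\tag{14}$$

**Step 3: positivity.** Here we use the lower bound on $\langle\nu,\theta\rangle$. We have $wy=y-|\psi|^{-4}|p|^2$. So (11) and Young's inequality give, pointwise,
$$\begin{aligned}*(\nu\wedge wf_a)&=r\langle\nu,\theta\rangle\big(w^2+y-|\psi|^{-4}|p|^2\big)+w\langle\nu,G-rp\rangle\\&\ge\kappa r\big(w^2+|\beta|^2\big)-C\big(r|p|^2+r^{-1}|G|^2\big).\end{aligned}$$

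Next, take an oriented orthonormal coframe whose first vector is $\theta/|\theta|$. In this coframe $J_{kl}=2\operatorname{Im}(\bar\xi_k\xi_l)$, and
$$|\psi|^{-2}|\rho(\xi)\psi|^2=|\xi_1|^2+|\xi_2+i\xi_3|^2=|\xi|^2-J_{23}.$$
The components $J_{12}$ and $J_{13}$ are bounded by $2|\xi_1||\xi|\le C|\rho(\xi)\psi||\xi|$. The first component of $\nu$ is uniformly positive, so
$$*(\nu\wedge J)\ge\kappa|\xi|^2-C|\rho(\xi)\psi|^2.$$

Add these two lower bounds, integrate, and apply (14):
$$\int\nu\wedge(wf_a+J)\ge\kappa Q-CN-C\|\xi\|\|\beta\|.$$
Together with (12) and (13), this yields
$$P/r\le\int\nu\wedge f_{a_0}-\kappa Q+CN+C\|\beta\|\big(\|\beta\|+\|\xi\|\big).$$
Since $\|\beta\|^2\le Q/r$ and $\|\xi\|^2\le Q$, the last term is at most $Cr^{-1/2}Q$. For large $r$ this is at most $\kappa Q/2$. ∎

## 5. Two consequences of Taubes's theorem

We need the sign of the constant in (10), and nonvanishing when $e=0$.

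**Lemma 4.** *We have $[u]\cdot[\mu]\ge0$. If $e=0$, then $HM(M,\mathfrak s_0)$ has odd rank.*

*Proof.* Give $X$ the product metric. Consider the spin$^c$ structure on $X$ whose positive spinors are the paths of sections of $S_0$ with $\Phi_{t+1}=u\Phi_t$. It has the nowhere zero spinor $\psi$, whose associated self-dual form is $dt\wedge\theta+*\theta$. For large $r$, the segment from this form to $\omega$ consists of nondegenerate forms. So this spin$^c$ structure is $\mathfrak s_\omega$.

Perturb its equations by the pull-back of a closed form $\eta$ on $M$ in the class $\pi c_1(\mathfrak s_0)+R[\mu]$, with $R$ large. If $b^+(X)=1$, this lies in the chamber of (C). To check this, let $\mu_h$ be the harmonic representative of $[\mu]$ and put $\Omega=dt\wedge*\mu_h+\mu_h$. Then
$$[\Omega]\cdot[\omega]=\tfrac12[\omega]^2+\|\mu_h\|^2>0,\qquad[\eta]\cdot[\Omega]=R\|\mu_h\|^2+\text{const}.$$

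By (C), solutions exist. In temporal gauge, each is a downward gradient line $\gamma$ of $\mathcal L^\eta$ with $\gamma(1)=g\gamma(0)$ and $[g]=[u]$. By (4),
$$2\pi R\,[u]\cdot[\mu]=\int_0^1\|\dot\gamma\|^2\,dt\ge0.\tag{15}$$

Now let $e=0$, so that $c_1(\mathfrak s_0)=\lambda[\mu]$ and $\eta$ is positively monotone. Choose $\eta$ generically in its class. By Sard–Smale, the critical points of $\mathcal L^\eta$, which are all irreducible, are then nondegenerate. We have
$$c_1(\mathfrak s_\omega)=c_1(\mathfrak s_0)\pm2[dt]\cup[u],\qquad c_1(\mathfrak s_\omega)^2=2\chi(X)+3\operatorname{sign}(X)=0.$$
Hence $[u]\cdot[\mu]=0$, and (15) shows that every $\gamma$ is constant. Irreducibility forces $g=1$.

Thus $\mathfrak s_\omega$ is the pull-back of $\mathfrak s_0$, and its moduli space is the set of critical orbits of $\mathcal L^\eta$. Each solution is regular, because its deformation operator is $\partial_t$ plus an invertible, self-adjoint, $t$-independent operator. By (C), the number of critical orbits is odd. By (A), $HM(M,\mathfrak s_0)$ is the homology of a complex of odd rank, so it has odd rank. ∎

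## 6. Proof of the theorem

Fix $r$ large enough for the preceding results. Fix $\ell$ and a smooth function $\tau:\mathbb R\to[0,1]$ such that
$$\tau=0\text{ on }(-\infty,0],\qquad\tau=1\text{ on }[\ell,\infty),\qquad0\le\tau'\le\frac1{2C_0}.$$
Let $CM$ be the Floer complex of $\mathcal A=\mathcal L_0+h$, where $\mathfrak q=\nabla h$ is small and generic. If $e=0$, then Lemma 1 and (A) give exactly one generator $\mathfrak c$ near the orbit of $c_0$.

Consider the equation
$$\gamma'=-\nabla\mathcal L_\tau(\gamma)+\tau'V_\tau(\gamma)-\mathfrak p_s(\gamma).\tag{16}$$
Replacing $B$ by $B-i\tau'v_\tau$ absorbs the term $\tau'H_\tau\Phi$ into the Dirac operator. This turns (16) into (6), with $\eta=\eta_0$ and
$$\zeta_s=*(\eta_\tau-\eta_0)+\tau'\big(i\dot B_\tau+*dv_\tau\big)+(\tau'v_\tau)'.$$
Since $\eta_1=\eta_0$, the form $\zeta_s$ vanishes outside $[0,\ell]$. By (B), the index-zero solutions of (16) define a chain homotopy equivalence $\Gamma:CM\to CM$.

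The next lemma is the integrated form of Proposition 3. Most of its proof serves to accommodate the perturbation $\mathfrak p_s$.

**Lemma 5.** *Suppose that $\sup_s\|\mathfrak p_s\|_{\mathcal P}\le\epsilon$ with $\epsilon$ sufficiently small. Let $\gamma$ solve (16), with limits $x_\pm$ as $s\to\pm\infty$. Then either $\mathcal A(x_+)<\mathcal A(x_-)$, or $e=0$ and both limits represent $\mathfrak c$.*

*Proof.* Suppose there are counterexamples with $\epsilon\to0$. In particular they satisfy $\mathcal A(x_+)\ge\mathcal A(x_-)$. Constants may now depend on $r$ and $\tau$, but not on $\epsilon$ or $\gamma$.

Put $n(s)=\|\nabla\mathcal L_{\tau(s)}(\gamma(s))\|$. By Lemma 2 and (5),
$$\|\mathfrak q(\gamma)\|+\|\mathfrak p_s(\gamma)\|\le C\epsilon(1+n),\qquad\|\gamma'\|\le C(1+n).\tag{17}$$
Let $A(s)=(\mathcal L_{\tau(s)}+h)(\gamma(s))$. Outside $I=[-1,\ell+1]$ we have $A'=-\|\nabla\mathcal A\|^2$. On $I$, Proposition 3 and (17) give, for small $\epsilon$,
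$$\begin{aligned}A'&\le-n^2+\tau'P_\tau+C\epsilon(1+n^2)\\&\le-\tfrac14n^2-\kappa_0r\tau'Q_\tau+r\tau'\int\nu_\tau\wedge f_{a_0}+C\epsilon.\end{aligned}$$
The third term integrates over $s$ to $2\pi r\,e\cdot[\omega]\le0$. On the other hand, $A(+\infty)\ge A(-\infty)$ by our assumption, (10) and Lemma 4. Therefore
$$\int_{\mathbb R\setminus I}\|\nabla\mathcal A\|^2\,ds+\int_I\big(n^2+\tau'Q_\tau\big)\,ds\le C\epsilon.\tag{18}$$

Give the set of pairs $(t,[x])$, with $t\in[0,1]$ and $[x]$ a gauge orbit, the metric $|t-\tilde t|+\inf_g\|x-g\tilde x\|$. Let $Z$ be the set of pairs for which $x$ is critical for $\mathcal L_t$. It is compact by Lemma 2. We draw two conclusions about the curve $s\mapsto(\tau(s),[\gamma(s)])$.

*The whole curve approaches $Z$ uniformly as $\epsilon\to0$.* Outside $I$, (17) gives $n\le2\|\nabla\mathcal A\|+C\epsilon$. So (18) gives $\int_s^{s+1}n^2\le C\epsilon$ for every $s$. Hence some $\tilde s\in[s,s+\sqrt\epsilon\,]$ has $n(\tilde s)^2\le C\sqrt\epsilon$. By (17), $\|\gamma(s)-\gamma(\tilde s)\|\le C\sqrt\epsilon$. Now apply Lemma 2 to $\gamma(\tilde s)$.

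*We have $e=0$, and some point of the curve approaches $Z_0=\{(t,[c_t]):t\in[0,1]\}$.* Since $\int\tau'\,ds=1$, (18) gives a point at which $n^2+Q_\tau\le C\epsilon$. By Lemma 2, these points subconverge in $L^2_1$, modulo gauge, to a critical point with $Q_t=0$. As noted in §4, this forces $e=0$, and the limit is $c_t$ up to gauge.

By Lemmas 1 and 2 and the implicit function theorem, $Z_0$ is open in $Z$. Thus $Z_0$ and $Z\setminus Z_0$ are disjoint compact sets. The curve is connected, so all of it approaches $Z_0$. In particular, $[x_\pm]$ approach $[c_0]=[c_1]$. For small $\epsilon$ both must equal $\mathfrak c$, which is a contradiction. ∎

Fix perturbations as in Lemma 5. Form a directed graph on the generators of $CM$, with an edge for each nonzero matrix entry of $\Gamma$.

**The only possible simple directed cycle is the loop at $\mathfrak c$, when $e=0$.** Given a simple cycle, choose an index-zero solution for each edge. After $s$-independent gauge transformations, these run from $x_0$ to $x_1$, from $x_1$ to $x_2$, and so on, ending at $x_k=gx_0$. Additivity of the index gives $[g]\cdot c_1(\mathfrak s_e)=0$. By (4) and (9), $\mathcal A(x_k)=\mathcal A(x_0)$. So some edge does not lower $\mathcal A$. By Lemma 5 that edge is the loop at $\mathfrak c$, and it is therefore the whole cycle.

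It follows that only the identity permutation contributes to the characteristic polynomial of $\Gamma$. If $CM$ has rank $m$, then
$$\det(z-\Gamma)=\begin{cases}z^m&\text{if }e\ne0,\\ z^{m-1}(z-\Gamma_{\mathfrak c\mathfrak c})&\text{if }e=0.\end{cases}$$

Let $\mathbb F$ be any field. The homology $H(CM\otimes\mathbb F)$ is a subquotient on which $\Gamma$ acts invertibly. Its dimension is therefore at most the number of nonzero roots of this polynomial over $\mathbb F$, counted with multiplicity. So the dimension is $0$ if $e\ne0$, and at most $1$ if $e=0$.

Write $HM(M,\mathfrak s_e)=\mathbb Z^k\oplus\mathrm{Tors}$. For every prime $p$, universal coefficients give
$$\dim H(CM\otimes\mathbb F_p)=k+2\dim(\mathrm{Tors}\otimes\mathbb F_p).$$
Hence there is no torsion. If $e\ne0$, then $k=0$. If $e=0$, then $k\le1$, and $k$ is odd by Lemma 4. This proves the theorem. ∎

## References

[CCD] B. Chantraine, V. Colin, G. Dimitroglou Rizell, *Positive Legendrian isotopies and Floer theory*, Ann. Inst. Fourier 69 (2019); arXiv:1610.08023.

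[FV1] S. Friedl, S. Vidussi, *Twisted Alexander polynomials detect fibered 3-manifolds*, Ann. of Math. 173 (2011), 1587–1643.

[FV2] S. Friedl, S. Vidussi, *A vanishing theorem for twisted Alexander polynomials with applications to symplectic 4-manifolds*, J. Eur. Math. Soc. 15 (2013); arXiv:1205.2434.

[KM] P. Kronheimer, T. Mrowka, *Monopoles and Three-Manifolds*, Cambridge University Press, 2007.

[KT] Ç. Kutluhan, C. H. Taubes, *Seiberg–Witten Floer homology and symplectic forms on S¹×M³*, Geom. Topol. 13 (2009), 493–525; arXiv:0804.1371.

[LL] T.-J. Li, A. Liu, *Symplectic structure on ruled surfaces and a generalized adjunction formula*, Math. Res. Lett. 2 (1995), 453–471.

[LT] Y.-J. Lee, C. H. Taubes, *Periodic Floer homology and Seiberg–Witten Floer cohomology*, J. Symplectic Geom. 10 (2012); arXiv:0906.0383.

[T1] C. H. Taubes, *The Seiberg–Witten invariants and symplectic forms*, Math. Res. Lett. 1 (1994), 809–822.

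[T2] C. H. Taubes, *More constraints on symplectic forms from Seiberg–Witten invariants*, Math. Res. Lett. 2 (1995), 9–13.

[T3] C. H. Taubes, *The Seiberg–Witten equations and the Weinstein conjecture*, Geom. Topol. 11 (2007), 2117–2202.

[T4] C. H. Taubes, *The Seiberg–Witten equations and the Weinstein conjecture II*, Geom. Topol. 13 (2009), 1337–1417.

[W] E. Witten, *Monopoles and four-manifolds*, Math. Res. Lett. 1 (1994), 769–796.
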